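\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{note}{Notation}

\newcommand{\e}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\sh}{\sideset{}{^\sharp}\sum}
\newcommand{\st}{\sideset{}{^*}\sum}
\numberwithin{equation}{section}

\begin{document}
\title[Spaced moduli and the square-root barrier]{Primes in arithmetic progressions to spaced moduli: weights and the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove estimates of Bombieri--Vinogradov type for polynomial moduli $f(k)\in(Q,2Q]$, uniformly in the residue class, for the convolution of the von Mangoldt function with an arbitrary bounded sequence $\alpha_m$. For every quadratic $f$ we reach $Q\le x^{1/2-\e}$, with $m\le x^{1-\e}Q^{-3/4}$. The case $f=X^2$, $m=1$ is a theorem of Baker. For every reducible $f$, and so for square moduli, we reach $Q\le x^{1/2+c}$ with $c>0$, provided that $m$ lies in suitable ranges near $x^{1/2}$. Both results go beyond the bounds supplied by the generalized Riemann hypothesis.
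\end{abstract}

\maketitle

\section{Introduction}

Fix $f\in\mathbb Z[X]$ of degree $d\ge2$, with leading coefficient $f_d>0$. For $Q\ge1$ put
\[
\cQ=\{f(k):k\in\mathbb N\}\cap(Q,2Q],\qquad K=Q^{1/d}.
\]
Given complex numbers $\alpha_m$ with $|\alpha_m|\le1$, let
\[
E_\alpha(x,q)=\max_{(a,q)=1}\Bigg|\sum_{\substack{mn\le x\\ mn\equiv a\ (\mathrm{mod}\ q)}}\alpha_m\Lambda(n)-\frac{x}{\phi(q)}\sum_{(m,q)=1}\frac{\alpha_m}{m}\Bigg|.
\]
Our subject is the estimate
\begin{equation}\label{goal}
\sum_{q\in\cQ}E_\alpha(x,q)\ll_{f,A,\e}x\,Q^{1/d-1}(\log x)^{-A}
\end{equation}
for all $A>0$. If $\alpha_1=1$ and the other $\alpha_m$ vanish, $E_\alpha$ is the usual error term for primes in progressions. We call this the \emph{unweighted} case. For the set of all moduli, the weighted form is the mean value theorem of Pan and Ding; see \cite{pan}.

The unweighted case of \eqref{goal} was proved for $Q\le x^{\theta-\e}$ with $\theta=1/4$ by Elliott \cite{ell}, $\theta=8/19$ by Mikawa and Peneva \cite{mp}, and $\theta=9/20$ by Baker \cite{b1}. For $f=X^2$, Baker \cite{b3} reached $\theta=1/2$.

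A proof of the generalized Riemann hypothesis (GRH), due to Alp\"oge, has recently been announced; Liu \cite{liu} gives a written account. We do not use it, but it is the right standard of comparison. If $\alpha$ is supported on $m\le M$, then GRH and the mean value theorem for character sums give
\begin{equation}\label{grh}
E_\alpha(x,q)\ll x^{o(1)}\big(x^{1/2}+(xM/q)^{1/2}\big).
\end{equation}
This yields \eqref{goal} for $Q\le x^{1/2-\e}$ and $M\le x^{1-\e}/Q$. Our two main results go past these two limits.

\begin{thm}\label{t1}
Let $f$ be any quadratic polynomial. Then \eqref{goal} holds for $Q\le x^{1/2-\e}$ whenever $\alpha$ is supported on $m\le x^{1-\e}Q^{-3/4}$.
\end{thm}

\begin{thm}\label{t2}
Let $f$ be reducible over $\mathbb Q$; for example, $f=X^2$. There is a constant $c=c(d)>0$ such that \eqref{goal} holds for $x^{1/2}\le Q\le x^{1/2+c}$ whenever $\alpha$ is supported on
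\[
[x^{1/2-c},\,x^{1-\e}/Q]\cup[Qx^{\e},\,x^{1/2+c}].
\]
\end{thm}

\begin{cor}
Let $f$ and $c$ be as in Theorem \ref{t2}. For all but $O(K(\log 2Q)^{-A})$ of the $q\in\cQ$, every reduced class modulo $q$ contains a product of two primes not exceeding $q^{2-c}$.
\end{cor}

Theorem \ref{t1} contains the theorem of \cite{b3}. The exponent $3/4$ cannot be replaced by a number below $1/2$. Indeed, let $Q\le x^{1/2}$ and $x^{1+\e}K/Q\le M\le x$. Take $\alpha$ to be the indicator function of those $m\in(M/2,M]$ for which $mn\equiv1\pmod q$ has no solution with $n\le2x/M$, $q\in\cQ$. Only $O(Mx^{-\e})$ values of $m$ are left out, so $E_\alpha(x,q)\gg x/q$ for every $q\in\cQ$.

In Theorem \ref{t2} the sum runs over all of $\cQ$, so for $f=X^2$ it includes the squares of primes. The closest earlier results that we know are those of Merikoski and Maynard, which build on Zhang's work \cite{zh}. Merikoski \cite{mer} passes $x^{1/2}$ for smooth square moduli with a fixed residue class. Maynard \cite{may} passes $x^{1/2}$ uniformly in the residue class, for moduli with a factor of convenient size running over a full interval.

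Our constant $c$ is effective but very small. We have not obtained the \emph{unweighted} case of \eqref{goal} for any $Q\ge x^{1/2}$. That would require, among other things, a treatment of products of five factors of size $x^{1/5}$, which Theorem \ref{t2} does not reach.

We also record an improvement of the exponent $9/20$. It would follow from GRH, but the proof is independent of it.

\begin{thm}\label{t3}
For every $f$, the unweighted case of \eqref{goal} holds for $Q\le x^{16/35-\e}$.
\end{thm}

Baker's argument rests on the large sieve for square moduli of Baier and Zhao \cite{bz}. Its analogue is false for moduli such as $k^2+1$, because the Farey fractions form clusters; this was shown by Baier, Corrigan, Lynch and Zhao \cite{bclz}. For Theorem \ref{t1} we show that the clusters are rare in mean square (Lemma \ref{clus}) and treat them separately. The key to Theorem \ref{t2} is Lemma \ref{key}. There we take a high trace of a matrix of Kloosterman fractions. The trivial bound for this trace only just fails, and the $q$-analogue of van der Corput's method (Heath-Brown \cite{hb1}) supplies the small saving that is needed. Theorem \ref{t3} uses the extension to characters, by Chen, Gupta and Li \cite{cgl}, of the large values estimate of Guth and Maynard \cite{gm}.

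\begin{note}
We take $\e$ small in terms of $f$, and $x$ large. Put $\cL=\log x$ and $\eta=\e/6$. The letter $\delta$ denotes a positive number depending on $\e$ and $f$, which may change between occurrences. Implied constants may depend on $f$, $\e$ and $A$. We write $\|\theta\|$ for the distance from $\theta$ to $\mathbb Z$, and $\bar m$ for an inverse of $m$ to the relevant modulus.

Let $C(\chi)$ be the conductor of $\chi$. The sum $\sum^\sharp_\chi$ runs over the characters modulo $q$ with $C(\chi)>x^\eta$. A \emph{sum of length} $M$ is an expression $U(\chi)=\sum_{m\le M}u_m\chi(m)$ with $u_m\ll x^{o(1)}$ independent of $q$. We use without comment the bound
\[
\sum_{\chi\ (\mathrm{mod}\ r)}|U(\chi)|^2\ll x^{o(1)}(r+M)M.
\]
For any such sum $P$ we write
\[
\cE(P)=\sum_{q\in\cQ}\max_{(a,q)=1}\Big|\sh_\chi\bar\chi(a)P(\chi)\Big|.
\]
This vanishes if $Q<x^\eta/2$. So, except in Lemmas \ref{div} and \ref{small}, we suppose that $x^\eta/2\le Q\le x$. Then each $q\in\cQ$ is $f(k)$ for a unique $k\asymp K$, and $|f(k)-f(k')|\asymp|k-k'|Q/K$ for such $k,k'$.
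\end{note}

\section{The large sieve for polynomial moduli}

\begin{lem}\label{div}
Let $\gamma=2/(d(d+1))$. For $r\le2Q$, the number of multiples of $r$ in $\cQ$ is $O(Kr^{-\gamma})$.
\end{lem}

\begin{proof}
Suppose that $r$ divides $f(k_0),\dots,f(k_d)$, where $k_0<\dots<k_d$. By Lagrange interpolation, $r$ divides $f_d\prod_{i<j}(k_j-k_i)$. Hence $k_d-k_0\gg r^\gamma$. The count is therefore $O(1+Kr^{-\gamma})$, and $r^\gamma\ll K$.
\end{proof}

Let $S(\theta)=\sum_{q\in\cQ}e(q\theta)$. For $R\ge8$, the Fej\'er kernel gives
\begin{equation}\label{fej}
\#\{q\in\cQ:\|q\theta\|\le2/R\}\ll\frac KR+\frac1R\sum_{h\le R}|S(h\theta)|.
\end{equation}
Given $M>4Q$ and $r_0\ge1$, let $\cN(\theta)$ be the number of pairs $q\in\cQ$, $\xi\in\mathbb Z$ such that $|\xi/q-\theta|\le1/M$ and the denominator of $\xi/q$ in lowest terms exceeds $r_0$. Each $q$ occurs at most once, and satisfies $\|q\theta\|\le2Q/M$. For integers $b$ and $1\le s\le r_0$, the integer $j=s\xi-bq$ attached to such a pair satisfies
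\begin{equation}\label{jj}
j\ne0,\qquad \Big|\frac jq-(s\theta-b)\Big|\le\frac sM.
\end{equation}

\begin{lem}\label{space}
If $M\ge Qx^{\e/4}$ and $r_0=x^\eta$, then $\cN(\theta)\le Kx^{-\delta}$ for all $\theta$.
\end{lem}

\begin{proof}
Let $Z=x^\delta$ and $Y=Z^{2^d}$, with $\delta$ small, and suppose that $\cN(\theta)>K/Z$. By \eqref{fej} with $R=Z^2$, there is $h\le Z^2$ with $|S(h\theta)|\gg K/Z$. Choose coprime $b$ and $s_1\le Q/Y$ with $|s_1f_dh\theta-b|\le Y/Q$. Weyl's inequality \cite[Lemma 2.4]{vau} gives
\[
S(h\theta)\ll K^{1+o(1)}\big(s_1^{-1}+K^{-1}+Y^{-1}\big)^{2^{1-d}},
\]
which forces $s_1<Y$. Apply \eqref{jj} with $s=s_1f_dh\le Y^2$. We get $0<|j|\ll Y^2$. For each $j$, the modulus $q$ lies in an interval of length $O(sQ^2/M)$. Hence
\[
K/Z\ll Y^2\big(1+Y^2Kx^{-\e/4}\big).
\]
Since $K\gg x^{\eta/d}$, this is false for small $\delta$.
\end{proof}

Let $U(\chi)=\sum u_m\chi(m)$, where $|u_m|\le1$ and $m$ runs over $M$ consecutive integers. Put $T(\theta)=\sum u_me(m\theta)$, and let $T_i$ be the maximum of $|T(\theta)|$ for $|\theta-i/M|\le1/M$. The large sieve \cite[Chapter 27]{dav} gives
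\begin{equation}\label{ls}
\sum_{0\le i\le M}T_i^2\ll M^2.
\end{equation}
For a set $\Xi$ of residues modulo $q$ and a character $\chi$ modulo $q$, write
\[
F_\Xi(b)=\frac1q\sum_{\xi\in\Xi}T\Big(\frac\xi q\Big)e\Big(-\frac{\xi b}q\Big),\qquad U_\Xi(\chi)=\sum_{b=1}^q\chi(b)F_\Xi(b).
\]
By orthogonality,
\begin{equation}\label{pars}
\sum_\chi|U_\Xi(\chi)|^2\le\sum_{\xi\in\Xi}|T(\xi/q)|^2.
\end{equation}
If $\Xi$ contains every residue, then $U_\Xi=U$. A fraction $\xi/q$ of denominator $r$ contributes nothing to $U_\Xi(\chi)$ unless $C(\chi)\mid r$. Thus
\begin{equation}\label{cond}
U(\chi)=U_\Xi(\chi)\quad\text{if $C(\chi)>r_0$ and $\Xi=\{\xi:q/(\xi,q)>r_0\}$.}
\end{equation}

\begin{lem}\label{ms}
If $U$ is a sum of length $M\ge Qx^{\e/4}$, then
\[
\sum_{q\in\cQ}\sh_\chi|U(\chi)|^2\ll KM^2x^{-\delta}.
\]
\end{lem}

\begin{proof}
We may take $M$ to be an integer and $|u_m|\le1$. By \eqref{pars} and \eqref{cond}, the left side is at most $\sum_i\cN(i/M)T_i^2$. Now use Lemma \ref{space} and \eqref{ls}.
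\end{proof}

\begin{lem}\label{clus}
Let $d=2$, $x^{\e/4}\le R\le K^{1/2}$, $M=\lceil QR\rceil$, $r_0=K$ and $\lambda=x^{\e/8}$. Call an integer $i\in[0,M]$ \emph{bad} if $\cN(i/M)>\lambda K/R$. Then
\[
\sum_{i\ \mathrm{bad}}\cN(i/M)^2\ll x^{o(1)}K^2\lambda^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $\theta=i/M$ with $i$ bad. Choose coprime $b$ and $s\le KR$ with $|s\theta-b|\le1/(KR)$. Weyl differencing and the divisor bound give
\[
\sum_{h\le R}|S(h\theta)|^2\ll RK+x^{o(1)}\sum_{1\le l\ll KR}\min\big(K,\|l\theta\|^{-1}\big)\ll x^{o(1)}R\Big(\frac{K^2}s+K\Big).
\]
By \eqref{fej}, $\cN(\theta)\ll x^{o(1)}(K/R+Ks^{-1/2})$. Hence $s\le R^2\le K$, and \eqref{jj} applies. It gives $0<|j|\le J$, where
\[
J=2Q\big(|s\theta-b|+s/M\big),\qquad s/R\le J\le4K/R.
\]
In particular $J\ge1$.

For fixed $j$, the integers $k$ for which $q=f(k)$ satisfies \eqref{jj} lie in an interval of length $O(Ks/(JR))$. If $|s\theta-b|\le2s/M$, this holds because $J\ll s/R$. Otherwise \eqref{jj} gives $|j|\gg J$, and confines $q$ to an interval of length $O(Q^2s/(JM))$. As $K/(JR)\ge1/4$, the interval for $k$ is covered by $O(K/(JR))$ complete residue systems modulo $s$.

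Write $f=f_2X^2+f_1X+f_0$, with discriminant $\mathfrak d$. Since $s\mid bf(k)+j$,
\[
b(2f_2k+f_1)^2\equiv b\mathfrak d-4f_2j\pmod s.
\]
The congruence $y^2\equiv n\pmod s$ has $O(2^{\omega(s)}g)$ solutions, where $g^2$ is the largest square dividing $(n,s)$. Therefore
\[
\cN(\theta)\ll x^{o(1)}\frac K{JR}\sum_{g^2\mid s}g\,n(g),\qquad n(g)=\#\{0<|j|\le J:g^2\mid b\mathfrak d-4f_2j\}.
\]
We have $n(g)\ll1+J/g^2$, and the terms $J/g^2$ contribute $O(x^{o(1)}K/R)$. Since $i$ is bad, there must be an integer $g$ with
\begin{equation}\label{gg}
g^2\mid s,\qquad n(g)\ge1,\qquad \cN(\theta)\ll x^{o(1)}\frac{Kg}{JR},\qquad g\ge\lambda^{1/2}J.
\end{equation}
If $\mathfrak d=0$, then $n(g)\ge1$ implies $g^2\le4f_2J$. This contradicts \eqref{gg}, so there is no bad $i$.

Let $\mathfrak d\ne0$. Fix $g$ and a range $J_0\le J<2J_0$. There are $O(J_0R/g^2)$ possible $s$. For each $s$, the condition $n(g)\ge1$ leaves $O(J_0s/g^2)$ values of $b\in[0,s]$. For each $b/s$ there are $O(J_0R/s)$ values of $i$, because $|i/M-b/s|\le J_0/(Qs)$ and $s\le2J_0R$. These $i$ therefore contribute
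\[
\ll x^{o(1)}\frac{J_0^3R^2}{g^4}\Big(\frac{Kg}{J_0R}\Big)^2=x^{o(1)}\frac{K^2J_0}{g^2}.
\]
Sum this over $g\ge\lambda^{1/2}J_0$ and over $O(\cL)$ values of $J_0$.
\end{proof}

\section{Sums of Kloosterman fractions}

In this section $f$ is reducible. By Gauss's lemma, every $q\in\cQ$ has a factorization
\[
q=q'q'',\qquad 1\le q',q''\ll Q/K.
\]
Put $n=2^{d-1}+1$ and $\nu=3(2n-1)$. Let $w(m;b,q)=e(b\bar m/q)$ if $(m,q)=1$, and $w(m;b,q)=0$ otherwise.

\begin{lem}\label{prod}
Let $q_1,\dots,q_{2n}\in\cQ$, and let $b_i$, $s_i$ be integers. Let $D$ be the product of the primes $p>\nu+1$ that divide $q_1$ but not $b_1q_2\cdots q_{2n}$. If $M\ge Q$ and $I$ is an interval of length at most $M$, then
\[
\sum_{m\in I}\prod_{i=1}^{2n}w(m+s_i;b_i,q_i)\ll x^{o(1)}M\big(K^{-1}+D^{-1/2}\big)^{2^{-\nu}}.
\]
\end{lem}

\begin{proof}
Call the sum $\Sigma$. We may take $s_1=0$. Put $Y=\lfloor K\rfloor$ and $\partial_hg(m)=g(m+h)\overline{g(m)}$. Suppose that $|g|,|\varphi|\le1$, that $g$ is supported on an interval of length at most $M$, and that $\varphi$ has a period $t\ll Q/K$. Averaging over the shifts $m\mapsto m+ty$, $y\le Y$, and using Cauchy's inequality, we get
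\begin{equation}\label{vdc}
\Big|\frac1M\sum_m\varphi(m)g(m)\Big|^2\ll\frac1Y+\frac1Y\sum_{y\le Y}\Big|\frac1M\sum_m\partial_{ty}g(m)\Big|.
\end{equation}

For $w(m)=w(m;b,q)$ we have
\[
\partial_{q'y}w(m)=1_{(m,q')=1}\,w\big(m(m+q'y);-by,q''\big).
\]
This is a function of period $q'$ times a function of period $q''$. So any product of translates of $w$ and $\bar w$ is removed by three applications of \eqref{vdc}. The first has $t=q'$ and $\varphi=1$. The second, with $t=q''$, removes the factors of period $q''$. The third, with $t=q'$, removes those of period $q'$.

Do this for $q_2,\dots,q_{2n}$ in turn. We obtain $t_1,\dots,t_\nu$, all prime to $D$, such that
\begin{equation}\label{vdc2}
\Big|\frac\Sigma M\Big|^{2^\nu}\ll\frac1Y+\frac1{Y^\nu}\sum_{y_1,\dots,y_\nu\le Y}\Big|\frac1M\sum_{m\in I'}\partial_{h_1}\cdots\partial_{h_\nu}w(m;b_1,q_1)\Big|.
\end{equation}
Here $h_i=t_iy_i$, and $I'$ is a subinterval of $I$ depending on the $y_i$.

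Complete the inner sum modulo $q_1$, and factor the complete sums. The factor belonging to $p^a\,\|\,q_1$ has the form
\[
\sum_{m\ (\mathrm{mod}\ p^a)}e\Big(\frac{b\,\Phi(m)+zm}{p^a}\Big),\qquad \Phi(X)=\sum_{J\subset\{1,\dots,\nu\}}\frac{(-1)^{\nu-|J|}}{X+h_J}.
\]
Here $h_J=\sum_{i\in J}h_i$, and the $m$ with $p\mid m+h_J$ for some $J$ are omitted.

Suppose that $p\mid D$ and $p\nmid y_1\cdots y_\nu$. Then $p\nmid b$. The expansion of $\Phi$ at infinity has integer coefficients and begins with $\pm\nu!\,h_1\cdots h_\nu X^{-\nu-1}$. As $p>\nu+1$, both $\Phi$ and $\Phi'$ are nonconstant modulo $p$. If $a=1$, the rational function in the exponent has a simple pole, so Weil's bound \cite[Lemma 4.2]{poly} shows that the sum is $O(p^{1/2})$. If $a\ge2$, shifting $m$ by multiples of $p^{a-1}$ shows that only those $m$ with $b\,\Phi'(m)+z\equiv0\pmod p$ contribute. The sum is then $O(p^{a-1})$.

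Estimating the other factors trivially, we find that the inner sum in \eqref{vdc2} is
\[
\ll x^{o(1)}M\,(D,y_1\cdots y_\nu)^{1/2}D^{-1/2}.
\]
The lemma follows, since $\sum_{y\le Y}(D,y)\le Y\tau(D)$.
\end{proof}

\begin{lem}\label{key}
There is a constant $c_0=c_0(d)>0$ with the following property. Let $Q\le M\le QK^{c_0}$, and let $j$ be an integer with $1\le|j|\le M/Q$. For $q\in\cQ$, let $|z_q|\le1$ and $(b_q,q)\le K^{c_0}$. If $|u_m|,|u'_m|\le1$, then
\[
\sum_{q\in\cQ}z_q\sum_{m\le M}u_mu'_{m+jq}\,w(m;b_q,q)\ll MK^{1-c_0}.
\]
\end{lem}

\begin{proof}
Let $B$ be the matrix whose row $m\le M$ has the entry $z_qw(m;b_q,q)$ in column $m+jq$ for each $q\in\cQ$, and zeros elsewhere. It has $O(M)$ columns. It therefore suffices to prove that its operator norm satisfies $\|B\|\ll K^{1-c_0}$.

We have $\|B\|^{2n}\le\operatorname{tr}(BB^*)^n$. On expanding, the trace becomes a sum over the solutions of
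\begin{equation}\label{walk}
q_1-q_2+\dots+q_{2n-1}-q_{2n}=0,\qquad q_i\in\cQ.
\end{equation}
Each term is a number of modulus at most $1$ times a sum of the kind in Lemma \ref{prod}, with $b_i=\pm b_{q_i}$. Hua's inequality \cite{hua} states that
\[
\int_0^1|S(\theta)|^{2^d}d\theta\ll K^{2^d-d+o(1)}.
\]
Since $2n=2^d+2$, any two of the $q_i$ can be completed to a solution of \eqref{walk} in $O(K^{2n-2-d+o(1)})$ ways.

Consider the solutions with $D<K^{1/4}$. The radical of $q_1$ satisfies
\[
\operatorname{rad}(q_1)\ll D\,(b_1,q_1)\prod_{i\ge2}(q_1,q_i).
\]
So, if $c_0\le1/8$, either $\operatorname{rad}(q_1)\le K^{1/2}$, or $(q_1,q_i)\gg K^{1/(16n)}$ for some $i\ge2$. By Rankin's trick, $x^{o(1)}$ integers up to $2Q$ have a given radical. The first alternative therefore holds for $O(K^{1/2+o(1)})$ values of $q_1$. By Lemma \ref{div}, the second holds for $O(K^{2-\gamma/(16n)+o(1)})$ pairs $q_1,q_i$.

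For these solutions we bound the sum over $m$ by $M$. For the others we use Lemma \ref{prod}. With $c_1=\min(\gamma/(16n),2^{-\nu-3})$, this gives
\[
\|B\|^{2n}\ll MK^{2n-d-c_1+o(1)}\le K^{2n+c_0-c_1+o(1)}.
\]
It remains to take $c_0=c_1/(2n+2)$.
\end{proof}

\section{Bilinear sums}

\begin{lem}\label{triv}
Let $q\in\cQ$, $(a,q)=1$ and $r_0\ge1$. If $I$ is an interval of length $Y$, then
\[
\sum_{l\in I}\Bigg|\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ C(\chi)>r_0}}\bar\chi(a)\chi(l)\Bigg|\ll x^{o(1)}(Y+Q).
\]
In particular, $\cE(P)\ll x^{o(1)}K(Y+Q)$ if the coefficients of $P$ are supported on $I$.
\end{lem}

\begin{proof}
For $(l,q)=1$, the characters of conductor $r$ contribute $\sum_{t\mid(r,l-a)}\phi(t)\mu(r/t)$. Take absolute values and sum over $l$ and $r$.
\end{proof}

From now on $c=c_0/(8d)$.

\begin{lem}\label{bil}
Let $U$ and $V$ be sums of lengths $M$ and $N$, where $MN\le2x$. Then $\cE(UV)\ll Kx^{1-\delta}$ in each of the following cases:
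\begin{enumerate}
\item[(i)] $M,N\ge Qx^{\e/4}$;
\item[(ii)] $d=2$, $Q\le x^{1/2-\e}$ and $Q^{3/4}x^{\e/2}\le N\le x^{1/2}$;
\item[(iii)] $f$ is reducible, $Q\ge x^{1/2}$ and $Qx^\e\le M\le2x^{1/2+c}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may suppose that the coefficients $u_m$, $v_n$ have modulus at most $1$. Let $a_q$ attain the maximum in $\cE(UV)$.

(i) Use Cauchy's inequality and Lemma \ref{ms}.

(ii) We may take $M=2x/N\ge Qx^\e$. By (i), we may also suppose that $N<Qx^{\e/4}$. Since $K\le N$,
\[
\sum_{C(\chi)\le K}|V(\chi)|^2\ll x^{o(1)}\sum_{r\mid q,\ r\le K}(r+N)N\ll x^{o(1)}N^2.
\]
So Cauchy's inequality and Lemma \ref{ms} dispose of the characters with $x^\eta<C(\chi)\le K$.

For the remaining characters, put $r_0=K$ and
\[
R=Qx^{\e/2}/N,\qquad M_0=\lceil QR\rceil.
\]
Then $x^{\e/4}\le R\le K^{1/2}$, $M_0\le M$ and $(Q+N)/(NR)\le2x^{-\e/4}$. If $K<x^\eta$ these inequalities are impossible, so every $\chi$ with $C(\chi)>K$ occurs in $\cE$. Split $U$ into $O(M/M_0)$ sums, each over $M_0$ consecutive integers. It suffices to show that each of them, again called $U$, contributes $O(KM_0Nx^{-\delta})$.

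We use the notation of Section 2, with $M_0$ in place of $M$. Assign each fraction $\xi/q\in[0,1)$ of denominator greater than $K$ to a nearest point $i/M_0$. Let $\Xi_2$ consist of the $\xi$ for which $i$ is bad in the sense of Lemma \ref{clus}, and let $\Xi_1$ consist of the others. By \eqref{cond}, $U(\chi)=U_{\Xi_1}(\chi)+U_{\Xi_2}(\chi)$ for $C(\chi)>K$.

By Cauchy's inequality, \eqref{pars} and \eqref{ls}, the contribution of $U_{\Xi_1}$ is
\[
\ll\big(K(Q+N)N\big)^{1/2}\big(\lambda KM_0^2/R\big)^{1/2}x^{o(1)}\ll KM_0Nx^{-\e/16+o(1)}.
\]
For $U_{\Xi_2}$, apply Lemma \ref{triv} to the sum over $b$, for each $n$. This gives
\[
\sum_{C(\chi)>K}\bar\chi(a_q)V(\chi)U_{\Xi_2}(\chi)\ll x^{o(1)}NQ\max_b|F_{\Xi_2}(b)|\ll x^{o(1)}N\sum_{\xi\in\Xi_2}|T(\xi/q)|.
\]
By \eqref{ls} and Lemma \ref{clus}, the sum of this over $q$ is
\[
\ll x^{o(1)}N\sum_{i\ \mathrm{bad}}\cN(i/M_0)T_i\ll x^{o(1)}KM_0N\lambda^{-1/4}.
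\]
This proves (ii).

(iii) We may take $N=2x/M$ and $\e\le c$. Put $R=M/Q$ and $H=Q/N$. Then
\[
x^\e\le R\le2x^c,\qquad H\le2x^{2c},\qquad K^{c_0}\ge x^{4c}.
\]
In this part $\sum^*_b$ runs over the reduced residues modulo $q$. For such $b$ let
\[
G_q(b)=\frac1{\phi(q)}\sh_\chi\bar\chi(b)U(\chi),
\]
so that
\[
\cE(UV)\le2Q\sum_{q\in\cQ}\ \sum_{n\le N,\ (n,q)=1}|G_q(a_q\bar n)|.
\]

Let $\omega(t)=2\big(\sin(\pi t/4)/(\pi t/4)\big)^2$. Then $\omega\ge1$ on $[0,1]$, and $\widehat\omega(y)=8\max(0,1-4|y|)$. For $(b,q)=1$, Poisson summation gives
\begin{equation}\label{poi}
\sum_{n\equiv a_q\bar b\ (\mathrm{mod}\ q)}\omega\Big(\frac nN\Big)=\frac Nq\big(8+W_q(b)\big),
\end{equation}
where
\[
W_q(b)=\sum_{0<|h|\le H}\widehat\omega(hN/q)\,w(b;ha_q,q).
\]
By Cauchy's inequality, it is enough to show that
\begin{equation}\label{need}
\sum_{q\in\cQ}\st_b\big(8+W_q(b)\big)|G_q(b)|^2\ll KMRx^{-\delta}.
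\end{equation}
Since $\sum_b^*|G_q(b)|^2=\phi(q)^{-1}\sum_\chi^\sharp|U(\chi)|^2$, the term $8$ is covered by Lemma \ref{ms}.

For the term $W_q$, write $G_q=F_q-F_q^0$, where
\[
F_q(b)=\sum_{m\equiv b\ (\mathrm{mod}\ q)}u_m,\qquad F_q^0(b)=\sum_\psi z_{q,\psi}\bar\psi(b).
\]
Here $\psi$ runs over the primitive characters of conductor at most $x^\eta$, of which there are at most $x^{2\eta}$. We have $z_{q,\psi}\ll R\cL$, and $z_{q,\psi}=0$ unless $C(\psi)\mid q$. Expanding $|G_q|^2$ produces three sums.

The first is
\[
\sum_q\st_bW_q(b)|F_q(b)|^2=\sum_{|j|\le R}\sum_q\sum_mu_m\bar u_{m+jq}W_q(m),
\]
where $u_m=0$ outside $[1,M]$. By \eqref{poi}, $\sum_b^*|W_q(b)|\ll q$. So $j=0$ contributes $O(KM)$, which is $O(KMRx^{-\e})$. For each $j\ne0$ and each $h$, apply Lemma \ref{key} with $b_q=ha_q$. These terms contribute
\[
\ll RHMK^{1-c_0}\ll KMRx^{-2c}.
\]

The second sum is
\[
\sum_q\st_bW_q(b)F_q(b)\overline{F_q^0(b)}=\sum_\psi\sum_q\bar z_{q,\psi}\sum_mu_m\psi(m)W_q(m).
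\]
By Lemma \ref{key} with $j=1$ and $u'_m=1$, it is
\[
\ll x^{2\eta}R\cL HMK^{1-c_0}\ll KMRx^{-c}.
\]

Finally, every character $\chi$ modulo $q$ satisfies the Gauss sum bound $|\sum_b\chi(b)e(lb/q)|\le(q\,(l,q))^{1/2}$. Hence
\[
\sum_q\st_bW_q(b)|F_q^0(b)|^2\ll Kx^{4\eta}R^2\cL^2H^{3/2}Q^{1/2}\ll KMRx^{-c}.
\]
This proves \eqref{need}, and with it the lemma.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}

Let $\Psi(\chi)=\sum_{mn\le x}\alpha_m\Lambda(n)\chi(mn)$.

\begin{lem}\label{small}
Let $Q\le x$, and let $\alpha$ be supported on $m\le x^{1-\e}$. If $\cE(\Psi)\ll Kx^{1-\delta}$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
Expand the congruence in $E_\alpha(x,q)$ by characters. Only those with $C(\chi)\le x^\eta$ remain to be treated. Let $\psi'(y,\chi)$ be $\sum_{n\le y}\Lambda(n)\chi(n)$, minus $y$ if $\chi$ is principal. Passing to the inducing primitive character changes this by $O(\cL^2)$. By Lemma \ref{div}, these characters therefore contribute
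\[
\ll\frac{K\cL}Q\sum_{m\le x^{1-\e}}\Bigg(x^{2\eta}\cL^2+\sum_{r\le x^\eta}r^{-\gamma}\sum_{\substack{\chi\ (\mathrm{mod}\ r)\\ \text{primitive}}}|\psi'(x/m,\chi)|\Bigg).
\]
Put $y=x/m$, so that $y\ge x^{6\eta}$. For $r\le\cL^B$ we use the Siegel--Walfisz theorem. For the other $r$, Vaughan's inequality \cite[Chapter 28]{dav} gives
\[
\sum_{1<r\le x^\eta}\ \sum_{\substack{\chi\ (\mathrm{mod}\ r)\\ \text{primitive}}}|\psi'(y,\chi)|\ll\big(y+y^{5/6}x^\eta+y^{1/2}x^{2\eta}\big)\cL^4\ll y\cL^4.
\]
They thus contribute $O(KQ^{-1}x\cL^{6-\gamma B})$. We take $B=(A+6)/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\delta$ be as in Lemma \ref{bil}, and put $\Delta=x^{-\delta/2}$. Split the range of $m$ into $O(\cL/\Delta)$ intervals $(M_1,(1+\Delta)M_1]$. In each, replace the condition $mn\le x$ by $n\le x/M_1$. The new terms have $x<mn\le(1+\Delta)x$. By Lemma \ref{triv}, they change $\cE(\Psi)$ by $O(x^{o(1)}K(\Delta x+Q))$.

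Each interval now gives a product of two sums, of lengths $2M_1$ and $x/M_1$. For each of the two parts of the support of $\alpha$, one of these lengths lies in $[Qx^\e,2x^{1/2+c}]$. Apply Lemma \ref{bil}(iii), and then Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Take $x=Q^{2-c}$, so that $x^{1/2}\le Q\le x^{1/2+c/3}$. Let $\alpha$ be the indicator function of the primes in $(\frac12x^{1/2+c},x^{1/2+c}]$. The main term in $E_\alpha(x,q)$ is $\gg x/(q\cL)$, and the terms in which $n$ is not prime contribute $O(x^{1-\delta}/q)$. The assertion follows from Theorem \ref{t2}.
\end{proof}

We call a character sum \emph{plain} if its coefficients form the indicator function of an interval. Let $\alpha$ be supported on $m\le M$. A \emph{standard product} is a product $P=P_0P_1\cdots P_J$, with $J\le40$, that has the following properties:
\begin{itemize}
\item the coefficients of $P_i$ have modulus at most $1$ and are supported on $(N_i/2,N_i]$, where $N_i\ge1$;
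\item $N_0\le2M$, and $X=N_0\cdots N_J$ satisfies $x^{1-\e/10}\le X\le x$;
\item $P_i$ is plain whenever $i\ge1$ and $N_i>2x^{1/20}$.
\end{itemize}

\begin{lem}\label{hb}
Let $Q\le x^{1/2}$ and $M\le x^{1-\e}$. If $\cE(P)\ll Kx^{1-\delta}$ for all standard products $P$, then \eqref{goal} holds.
\end{lem}

\begin{proof}
For $n\le x$, Heath-Brown's identity \cite{hb2} reads
\[
\Lambda(n)=\sum_{j=1}^{20}(-1)^{j-1}\binom{20}j\sum_{\substack{m_1\cdots m_jn_1\cdots n_j=n\\ m_1,\dots,m_j\le x^{1/20}}}\mu(m_1)\cdots\mu(m_j)\log n_1.
\]
Insert this in $\Psi$. Put $\Delta=x^{-\delta/50}$, and restrict each variable to an interval $(N_i/(1+\Delta),N_i]$, where $N_i$ is a power of $1+\Delta$.

The terms with $X>x$ have $x(1+\Delta)^{-41}<mn\le x$. Those with $X<x^{1-\e/10}$ have $mn<x^{1-\e/10}$. In the rest, replace $\log n_1$ by the logarithm of the upper end of its interval, with an error $O(\Delta)$. By Lemma \ref{triv}, these three steps cost
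\[
O\big(x^{o(1)}K(\Delta x+x^{1-\e/10})\big).
\]
There remain $O((\cL/\Delta)^{41})$ standard products, with coefficients $O(\cL)$. Now apply Lemma \ref{small}.
\end{proof}

\begin{lem}\label{plain}
Let $Q\le x^{1/2-\e}$. If one or two plain factors of a standard product $P$ have combined length at least $X^{1/2}$, then $\cE(P)\ll Kx^{1-\delta}$.
\end{lem}

\begin{proof}
Cochrane and Shi \cite{cs} proved that, for any set $I$ of $N$ consecutive integers,
\[
\sum_{\substack{\chi\ (\mathrm{mod}\ q)\\ \chi\ne\chi_0}}\Big|\sum_{n\in I}\chi(n)\Big|^4\ll q^{1+o(1)}N^2.
\]
If only one plain factor is given, take the second to be $1$. The other factors form a sum of length $Y\le x^{1/2}$. By H\"older's inequality,
\[
\sh_\chi|P(\chi)|\ll x^{o(1)}(QX/Y)^{1/2}\big((Q+Y)Y\big)^{1/2}\ll x^{1-\e/2+o(1)}.\qedhere
\]
\end{proof}

For a standard product, write $N_i=X^{\beta_i}$ and $\beta_I=\sum_{i\in I}\beta_i$. Suppose that $0<\tau<1/2$ and that no $\beta_I$ lies in $[\tau,1-\tau]$. Call $I$ \emph{small} if $\beta_I<\tau$, and \emph{large} otherwise. Exactly one of $I$ and its complement is small.

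Call an index $i$ \emph{pivotal} if adding it to some small set produces a large set. Then $\beta_i>1-2\tau$. A small set stays small when all the nonpivotal indices are added to it. Consequently:
\begin{equation}\label{piv}
\text{the pivotal indices outside a small set form a large set.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1}]
We apply Lemma \ref{hb} with $M=x^{1-\e}Q^{-3/4}$. Let $P$ be a standard product. If some $\beta_I$ lies in $[3/8,1/2]$, then
\[
Q^{3/4}x^{\e/2}\le X^{\beta_I}\le x^{1/2},
\]
and Lemma \ref{bil}(ii) applies. If $\beta_0\ge1/2$, the same inequalities hold for $X/N_0$, since $N_0\le2M$. So we may suppose that $\beta_0<3/8$ and that no $\beta_I$ lies in $[3/8,5/8]$.

Take $\tau=3/8$. Pivotal indices have $\beta_i>1/4$, so there are at most three of them. If some $\{i\}$ is large, then $i\ne0$ and $P_i$ is plain. Otherwise \eqref{piv} shows that there are exactly three pivotal indices, and that any two of them form a large set. Two of them are nonzero, and the corresponding factors are plain. In either case Lemma \ref{plain} applies.
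\end{proof}

\section{Proof of Theorem \ref{t3}}

\begin{lem}\label{lv}
Let $N\ge r^{2/3}$ and $|u_n|\le1$. The number of primitive characters $\chi$ modulo $r$ with $|\sum_{N<n\le2N}u_n\chi(n)|\ge Y$ is
\[
\ll r^{o(1)}\big(N^2Y^{-2}+r^{1/2}N^3Y^{-4}+r^{4/3}N^2Y^{-4}\big).
\]
\end{lem}

\begin{proof}
This is \cite[Theorem 1.1]{cgl} with $T=1$. The further term $rN^{12/5}Y^{-4}$ given there is a weighted geometric mean of the last two terms above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\vartheta=16/35$ and $\tau=\vartheta-\e/4$. We apply Lemma \ref{hb} with $M=1$. Let $P$ be a standard product. Then $X^\tau\ge2Qx^{\e/4}$, so by Lemma \ref{bil}(i) we may suppose that no $\beta_I$ lies in $[\tau,1-\tau]$.

Pivotal indices have $\beta_i>3/35$, so the corresponding factors are plain. By Lemma \ref{plain}, we may suppose that any two pivotal indices form a small set, and so does any single one. By \eqref{piv}, there are then at least five pivotal indices.

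For pivotal $i$, apply Lemma \ref{ms} to $P_i^6$. It shows that $|P_i(\chi)|>N_ix^{-\kappa}$ for only $O(Kx^{12\kappa-\delta})$ of the pairs $q,\chi$ in $\cE(P)$. We take $\kappa=\delta/24$ and discard these pairs, using $|P|\le x$. We also discard the pairs for which some $|P_i(\chi)|<1/X$.

For fixed $q$, the remaining characters fall into $x^{o(1)}$ classes. In each class the conductor is fixed, and
\[
|P_i(\chi)|\asymp X^{\beta_i-y_i}\qquad(0\le i\le J),
\]
where $y_i\ge0$, and $y_i\ge\kappa$ for pivotal $i$. A class with $X^\rho$ members contributes $O(X^{1+\rho-\sum y_i})$. This is acceptable if $\rho\le\kappa$. So let $\kappa<\rho<1$, and put $z_i=y_i/\rho-\beta_i$. It suffices to prove that
\begin{equation}\label{zz}
\sum_iz_i\ge\e/32.
\end{equation}

In what follows we suppress errors $o(1)$. We allow a set $I$ to contain an index up to five times, and define $y_I$ and $z_I$ like $\beta_I$. The mean value theorem, applied to $\prod_{i\in I}P_i$, gives
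\begin{equation}\label{mv}
2y_I\ge\rho-\max(0,\tau-\beta_I).
\end{equation}
Now let $37/105\le\beta_I\le\tau$. Split the product dyadically, absorb the condition of coprimality to $q$ into its coefficients, and apply Lemma \ref{lv}. At least one of the following holds:
\begin{equation}\label{alt}
2y_I\ge\rho,\qquad 4y_I\ge\rho+\beta_I-\tau/2,\qquad 4y_I\ge\rho+2\beta_I-4\tau/3.
\end{equation}
Put $\sigma=2/5$ if $8/35\le\rho<2/7$, and $\sigma=7\rho/4$ otherwise. Thus $7\rho/5\le\sigma\le7\rho/4$. We claim that
\begin{equation}\label{line}
y_I\ge\tfrac25\rho+\sigma\big(\beta_I-\tfrac25\big)+\rho\e/32\qquad(37/105\le\beta_I\le\tau).
\end{equation}

If $2y_I\ge\rho$, this follows from $\frac12=\frac25+\frac74(\vartheta-\frac25)$ and $\beta_I\le\vartheta-\e/4$. In the other cases, the difference between $\tau$ and $\vartheta$ supplies the last term of \eqref{line}. So we may replace $\tau$ by $\vartheta$ and omit that term. There are three ranges of $\rho$.

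If $\rho\ge2/7$, then \eqref{mv} gives $y_I\ge\frac12\rho-\frac74\rho(\vartheta-\beta_I)$, which is the claim.

If $8/35\le\rho<2/7$, we need $y_I\ge\frac25(\rho+\beta_I)-\frac4{25}$. In the second case of \eqref{alt}, add $3/10$ of \eqref{mv} to $1/10$ of that inequality, and note that $7\vartheta/20=4/25$. In the third case, the lower bound for $y_I$ exceeds the required one by
\[
\frac{\beta_I}{10}-\frac{3\rho}{20}+\frac4{525}\ge\frac{37-45+8}{1050}=0.
\]

If $\rho<8/35$, we need $4y_I-\rho\ge\rho(7\beta_I-\frac{11}5)$. The right side is at most $\frac85\beta_I-\frac{88}{175}$. For $4/15\le\beta_I\le\vartheta$, this exceeds neither $\beta_I-\vartheta/2$ nor $2\beta_I-4\vartheta/3$.

This proves \eqref{line}. With $t=\sigma/\rho-1\ge2/5$, it reads
\begin{equation}\label{line2}
z_I\ge t\big(\beta_I-\tfrac25\big)+\e/32\qquad(37/105\le\beta_I\le\tau).
\end{equation}

Suppose first that every pivotal index has $\beta_i>37/210$. Then there are exactly five, say $1,\dots,5$. Let $I_1$ consist of $1$, $2$ and the nonpivotal indices. Then \eqref{line2} applies to $I_1$ and to each pair from $\{3,4,5\}$, and
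\[
\sum_iz_i=z_{I_1}+\tfrac12\big(z_{\{3,4\}}+z_{\{3,5\}}+z_{\{4,5\}}\big)\ge t\big(1-\tfrac52\cdot\tfrac25\big)+\tfrac5{64}\e.
\]
This gives \eqref{zz}.

Suppose instead that some pivotal index $i$ has $\beta_i=p\le37/210$. The other indices split into two small sets $I_1$, $I_2$, each of which becomes large when $i$ is added. So $\beta_{I_1},\beta_{I_2}>1-\vartheta-p>37/105$, and \eqref{line2} gives
\[
z_{I_1}+z_{I_2}\ge\tfrac25\big(\tfrac15-p\big)+\e/16.
\]
It remains to show that $z_i\ge-\frac25(\frac15-p)$. Let $j\le5$ and $jp\ge2/5$. Applying \eqref{line2} or \eqref{mv} to $j$ copies of $i$, we get
\[
z_i\ge\min\big(0,\ 1/(2j)-p\big).
\]
For $2/15\le p\le37/210$, take $j=3$, and note that
\[
\tfrac16-p+\tfrac25\big(\tfrac15-p\big)=\tfrac75\big(\tfrac{37}{210}-p\big)\ge0.
\]
For $1/10\le p<2/15$, take $j=4$. Then $z_i\ge-1/120$, while $\frac25(\frac15-p)>2/75$. For $3/35<p<1/10$, take $j=5$, which gives $z_i\ge0$. Thus \eqref{zz} holds in every case, and Theorem \ref{t3} follows.
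\end{proof}

\begin{thebibliography}{99}

\bibitem{bclz} S.~Baier, C.~C.~Corrigan, S.~B.~Lynch and L.~Zhao, \textit{Clusters of Farey fractions with polynomial denominators and the large sieve}, arXiv:2611.38704.

\bibitem{bz} S.~Baier and L.~Zhao, \textit{An improvement for the large sieve for square moduli}, J.~Number Theory \textbf{128} (2008), 154--174.

\bibitem{b1} R.~C.~Baker, \textit{Primes in arithmetic progressions to spaced moduli}, Acta Arith. \textbf{153} (2012), 133--159.

\bibitem{b3} R.~C.~Baker, \textit{Primes in arithmetic progressions to spaced moduli. III}, Acta Arith. \textbf{179} (2017), 125--132.

\bibitem{cgl} B.~Chen, V.~Gupta and Y.~C.~Li, \textit{Large value estimates for Dirichlet polynomials with characters and zero density of Dirichlet $L$-functions}, arXiv:2507.08296.

\bibitem{cs} T.~Cochrane and S.~Shi, \textit{The congruence $x_1x_2\equiv x_3x_4\pmod m$ and mean values of character sums}, J.~Number Theory \textbf{130} (2010), 767--785.

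\bibitem{dav} H.~Davenport, \textit{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{ell} P.~D.~T.~A.~Elliott, \textit{Primes in short arithmetic progressions with rapidly increasing differences}, Trans. Amer. Math. Soc. \textbf{353} (2001), 2705--2724.

\bibitem{gm} L.~Guth and J.~Maynard, \textit{New large value estimates for Dirichlet polynomials}, arXiv:2405.20552.

\bibitem{hb1} D.~R.~Heath-Brown, \textit{Hybrid bounds for Dirichlet $L$-functions}, Invent. Math. \textbf{47} (1978), 149--170.

\bibitem{hb2} D.~R.~Heath-Brown, \textit{Prime numbers in short intervals and a generalized Vaughan identity}, Canad. J. Math. \textbf{34} (1982), 1365--1377.

\bibitem{hua} L.-K.~Hua, \textit{On Waring's problem}, Quart. J. Math. Oxford \textbf{9} (1938), 199--202.

\bibitem{liu} B.~Liu, \textit{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, arXiv:2611.38136.

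\bibitem{may} J.~Maynard, \textit{Primes in arithmetic progressions to large moduli III: Uniform residue classes}, arXiv:2006.08250.

\bibitem{mer} J.~Merikoski, \textit{On the greatest square divisor of shifted primes}, Acta Arith. \textbf{196} (2020), 349--386.

\bibitem{mp} H.~Mikawa and T.~P.~Peneva, \textit{Primes in arithmetic progressions to spaced moduli}, Arch. Math. \textbf{84} (2005), 239--248.

\bibitem{pan} C.~D.~Pan, \textit{A new mean value theorem and its applications}, in: Recent Progress in Analytic Number Theory, Vol.~1, Academic Press, 1981, 275--287.

\bibitem{poly} D.~H.~J.~Polymath, \textit{New equidistribution estimates of Zhang type}, Algebra Number Theory \textbf{8} (2014), 2067--2199.

\bibitem{vau} R.~C.~Vaughan, \textit{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\bibitem{zh} Y.~Zhang, \textit{Bounded gaps between primes}, Ann. of Math. \textbf{179} (2014), 1121--1174.

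\end{thebibliography}
\end{document}
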